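\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mc}{\mathcal M}
\newcommand{\la}{\lambda}

\title[Growth rates and mean distortions]{Perron numbers, growth rates and mean distortions of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every growth rate of a non-elementary hyperbolic group with infinite abelianization is a Perron number and that, conversely, every Perron number $\la\ge 11$ is such a growth rate. The second statement is a converse to Cannon's theorem. The slope of the Manhattan curve can be prescribed at the same time: over a word metric with such a growth rate $\la$, the possible mean distortions of a second word metric are exactly the positive elements of $\Q(\la)$. In particular, the mean distortions of pairs of word metrics on hyperbolic groups are exactly the positive real algebraic numbers. This answers a question of Cantrell and Tanaka.
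\end{abstract}

\maketitle

\section{Introduction}

Consider a non-elementary hyperbolic group $\G$ with two finite symmetric generating sets $S$ and $S_*$, and write $|\cdot|$ and $|\cdot|_*$ for the word lengths. If $B(r)$ is the ball of radius $r$ about the identity for $S$, then the \emph{growth rate} and the \emph{mean distortion} are
\[
\la(S):=\lim_{r\to\infty}\#B(r)^{1/r},\qquad
\tau(S_*/S):=\lim_{r\to\infty}\frac1{\#B(r)}\sum_{x\in B(r)}\frac{|x|_*}{r}.
\]
The Manhattan curve of the two word metrics crosses the vertical axis at height $\log\la(S)$ with slope $-\tau(S_*/S)$ \cite{CT}. This paper is about the values which these two invariants can take.

A \emph{Perron number} is a real algebraic integer $\la>1$ whose other Galois conjugates all have modulus less than $\la$.

\begin{theorem}\label{Thm:growth}
\leavevmode
\begin{enumerate}
\item[\upshape(1)] If $\G$ is a non-elementary hyperbolic group with infinite abelianization, then $\la(S)$ is a Perron number for every generating set $S$.
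\item[\upshape(2)] Every Perron number $\la\ge 11$ equals $\la(S)$ for some generating set $S$ of some hyperbolic group with infinite abelianization.
\end{enumerate}
\end{theorem}

Part (1) applies, for instance, to all generating sets of free groups and surface groups. In part (2) we realize $\la$ itself, not a power of it, and the bound $11$ does not depend on the degree of $\la$ or on the position of its conjugates.

Cantrell and Tanaka computed a mean distortion which is a quadratic irrational, and raised the problem of determining the exact class of numbers which arise \cite[Section 5.2]{CT}. The next result solves this problem, with the growth rate prescribed as well.

\begin{theorem}\label{Thm:pair}
For real numbers $\la\ge 11$ and $\tau>0$, the following are equivalent:
\begin{enumerate}
\item[\upshape(1)] there is a hyperbolic group with infinite abelianization having generating sets $S,S_*$ such that $\la(S)=\la$ and $\tau(S_*/S)=\tau$;
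\item[\upshape(2)] $\la$ is a Perron number and $\tau\in\Q(\la)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor:tau}
A positive real number is the mean distortion of a pair of word metrics on a non-elementary hyperbolic group if and only if it is algebraic.
\end{corollary}

Two questions are left open. The constant $11$ comes from the construction, and we do not determine which smaller Perron numbers occur. Also, groups with finite abelianization can have growth rates which are not Perron numbers (Example \ref{Ex:weak}), and we do not classify those.

\subsection{Historical background}

Cannon proved that the growth series of a hyperbolic group is computed by a finite automaton \cite{Ca}. Hence $\la(S)$ is an algebraic integer none of whose conjugates has larger modulus. Finer information has come from particular groups with their standard generators. Salem numbers appear for surface groups and for Coxeter groups in low dimensions \cite{CW,Pa}, and Kolpakov and Talambutsa proved the Perron property for right-angled Coxeter and Artin groups of exponential growth \cite{KT}. As for arbitrary generating sets, Fujiwara and Sela showed that the growth rates of a fixed hyperbolic group form a well-ordered set \cite{FS}, so the group has to vary in Theorem \ref{Thm:growth}(2). For free groups, the second and third elements of this set were recently found by Fujiwara, Kim and Tanaka \cite{FKT}.

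The models for Theorem \ref{Thm:growth} are Lind's theorem, that the Perron numbers are the growth rates of mixing subshifts of finite type with positive entropy \cite{Li}, and Thurston's description of the entropies of postcritically finite interval maps \cite{Th}. A Cayley graph looks the same from every vertex, so there is no evident way to build a given subshift into it. Our proof does not pass through Lind's theorem.

Calegari and Fujiwara proved that the mean distortion of two word metrics is algebraic \cite{CF}, and their method places it in $\Q(\la(S))$ (Proposition \ref{Prop:field}). Corollary \ref{Cor:tau} is the converse of their theorem. We use the identification of the mean distortion with a slope of the Manhattan curve, due to Cantrell and Tanaka, in both directions of Theorem \ref{Thm:pair}.

\subsection{Outline of proofs}

For Theorem \ref{Thm:growth}(1), take a generator $\sigma$ on which a homomorphism onto $\Z$ is largest. We find a subsemigroup $\Sigma$ of full growth rate such that $|g\sigma^jh|=|g|+j+|h|$ for $g,h\in\Sigma$ and $j=0,1$. For suitable $g$ and $h$, inserting $\sigma$ before $gh$ does not change the union of all geodesics beyond $g$. This forces an automaton which counts all geodesics, with rational weights, to have an aperiodic quotient.

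For the realization we construct a family of hyperbolic groups whose growth rate is governed by a linear equation $X_1\psi_1+X_2\psi_2=Y$ in $\Q(\la)$. Here $1+\psi_1$ and $1+\psi_2$ are the growth polynomials, evaluated at $1/\la$, of two finite groups $K_1$ and $K_2$. These groups are huge, but they enter through wreath products with a symmetric group of degree $n$, which delays their effect by about $n$ steps. We may therefore take $\#K_j\asymp\la^n$, and at this size the cardinalities of their balls can be prescribed freely in a box of side comparable to $\la^n$. We arrange that $X_1$ and $X_2$ are positive, while their other conjugates are close to $-1$ and $1$. The number $-1$ arises as the Euler characteristic of a theta graph. Since $\la$ is a Perron number, the other conjugates of $Y$ are $o(\la^n)$, and the equation can be solved by a lattice point in the box. The mean distortion leads to a second equation of the same shape.

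\subsection{Organization of the paper}

Section \ref{Sec:pre} collects known facts. Theorem \ref{Thm:growth}(1) is proved in Section \ref{Sec:Perron}. The groups are built in Section \ref{Sec:groups}, and their parameters are chosen in Section \ref{Sec:real}, which completes the proofs. Section \ref{Sec:ex} contains examples.

\medskip
\noindent{\bf Notation}: Generating sets are finite and symmetric, and the identity $o$ is always discarded from them. We write $[n]_t:=1+t+\dots+t^{n-1}$. The growth rate of a subset $\Sigma\subset\G$ is $\limsup_n\#\{x\in\Sigma:|x|=n\}^{1/n}$. The relation $f\asymp g$ means that $f/g$ lies between two positive constants.

\section{Preliminaries}\label{Sec:pre}

\subsection{Hyperbolic groups and automata}\label{Sec:auto}

Let $d_S$ be the word metric and $(x|y)_z$ its Gromov product. Fix an integer $\delta\ge1$ such that $(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta$ for all $x,y,z,w\in\G$. By Coornaert's theorem \cite{Co},
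\begin{equation}\label{Eq:Co}
\#\{x\in\G:|x|=n\}\asymp\la(S)^n.
\end{equation}

For $x\ne o$, let $\omega(x)$ be the number of \emph{predecessors} of $x$, that is, neighbors of length $|x|-1$. The geodesic words form an automatic structure \cite[Theorem 3.4.5]{ECHLPT}. Projecting the languages of the multiplier automata shows that, for each $a\in S$, the geodesic words representing elements $x$ with $|xa|<|x|$ form a regular language. Hence there is a finite deterministic automaton whose paths from the initial state are the geodesic words, and whose state after reading a word for $x$ determines $\omega(x)$. We assume that all states are accessible, and give each edge the weight $1/\omega$, evaluated at its terminal state. The weight of a path is the product of the weights of its edges.

The weight of a geodesic from $o$ to $x$ is the probability that it is traced backwards by the walk which starts at $x$ and always moves to a uniformly chosen predecessor. So the geodesic words for each $x$ have total weight $1$. Call a strongly connected component of the automaton \emph{maximal} if its weighted adjacency matrix has spectral radius $\la(S)$. By \eqref{Eq:Co} no component has larger spectral radius. As in \cite{CF}, no path joins two distinct maximal components, since otherwise $\#B(n)$ would be at least a constant times $n\la(S)^n$.

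\subsection{The Manhattan curve}

Put
\[
f(t,s):=\sum_{x\in\G}t^{|x|}s^{|x|_*},
\]
and let $e^{-\theta(a)}$ be the radius of convergence of $f(\cdot,e^{-a})$. The graph of $\theta$ is the Manhattan curve. By \cite[Theorems 3.7 and 3.12]{CT}, the limit defining $\tau(S_*/S)$ exists, $\theta$ is differentiable, and
\begin{equation}\label{Eq:slope}
\theta(0)=\log\la(S),\qquad\theta'(0)=-\tau(S_*/S).
\end{equation}

The following is essentially contained in \cite{CF}.

\begin{proposition}\label{Prop:field}
We have $\tau(S_*/S)\in\Q(\la(S))$.
\end{proposition}

\begin{proof}
By \cite[Lemma 3.8]{CF}, there is a finite directed graph whose paths from an initial vertex correspond bijectively to the elements $x\in\G$, together with integer labels $\ell(e)$ on the edges, such that the path of $x$ has length $|x|$ and total label $|x|_*$. Choose an accessible component of spectral radius $\la=\la(S)$. Let $M(a)$ be its adjacency matrix with weights $e^{-a\ell(e)}$, and $p(a)$ the logarithm of the spectral radius of $M(a)$. Then $p\le\theta$ and $p(0)=\theta(0)$, so
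\[
\theta'(0)=p'(0)=\frac{lM'(0)r}{\la\,lr},
\]
where $l$ and $r$ are left and right Perron eigenvectors of $M(0)$. The matrices $M(0)$ and $M'(0)$ are integral, and $l,r$ can be chosen with entries in $\Q(\la)$.
\end{proof}

\section{The Perron property}\label{Sec:Perron}

In this section $\la=\la(S)$, and $\chi:\G\to\Z$ is a non-zero homomorphism. Let $m:=\max_S\chi>0$ and choose $\sigma\in S$ with $\chi(\sigma)=m$. Define the \emph{defect}
\[
\Delta(x,y):=m\,d_S(x,y)-\chi(y)+\chi(x),\qquad\Delta(g):=\Delta(o,g).
\]
It is left-invariant and takes values in the non-negative integers. We have $\Delta(x,y)\le\Delta(x,z)+\Delta(z,y)$, with equality exactly when $z$ lies on a geodesic from $x$ to $y$. A word all of whose letters have $\chi=m$ is geodesic and has defect $0$.

\subsection{A semigroup on which length is additive}

\begin{lemma}\label{Lem:semigroup}
There is a set $\Sigma\subset\G$ of growth rate $\la$ such that, for all $g,h\in\Sigma$ and $j\in\{0,1\}$,
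\[
g\sigma^jh\in\Sigma\quad\text{and}\quad|g\sigma^jh|=|g|+j+|h|.
\]
\end{lemma}

\begin{proof}
For an integer $R$ which is large in terms of $\delta$, put
\[
\Sigma:=\{g\in\G:\ |g|\ge3R\ \text{and}\ \Delta(x,gy)\ge\Delta(g)\ \text{for all}\ x,y\in B(R)\}.
\]
Taking $x$ and $gy$ on a geodesic from $o$ to $g$, we see that the first $R$ and the last $R$ letters of a geodesic word for $g\in\Sigma$ have $\chi=m$.

Let $g,h\in\Sigma$ and $x,y\in B(R)$, and write $y':=g\sigma^jhy$. Let $g_-$ be the point at distance $R$ from $g$ on a geodesic $[o,g]$, and $g_+$ the point at distance $R$ from $g\sigma^j$ on a geodesic $[g\sigma^j,g\sigma^jh]$. By the previous paragraph $(g_-|g_+)_g=0$. On the other hand $(x|g_-)_g\ge R-\delta$ and $(y'|g_+)_g\ge R-\delta-1$. Hence $(x|y')_g\le2\delta$. As $R$ is large, a geodesic from $x$ to $y'$ contains a vertex $z$ with $d_S(z,g)\le R-1$. Therefore
\[
\Delta(x,y')=\Delta(x,z)+\Delta(z,y')\ge\Delta(g)+\Delta(h)\ge\Delta(g\sigma^jh).
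\]
For $x=y=o$ this gives $|g\sigma^jh|=|g|+j+|h|$, and the general case gives $g\sigma^jh\in\Sigma$.

It remains to compute the growth rate. For an integer $c_0$, let $\G_0$ be the set of $g$ such that $(g|\sigma^{-n})_o\le c_0$ and $(g^{-1}|\sigma^n)_o\le c_0$ for all $n\ge0$. Since $\G$ is non-elementary, some $\gamma\in\G$ fixes neither of the boundary points $\sigma^{\pm\infty}$. If $c_0$ is large, then for every $g$ one of $g$, $\gamma^{-1}g$, $g\gamma$, $\gamma^{-1}g\gamma$ lies in $\G_0$. So $\G_0$ has growth rate $\la$.

Put $c_1:=4c_0+6\delta$ and $N:=2R(mc_1+1)$, and let $g\in\G_0$ be long. If $x$ and $y$ lie within $N/2$ of $\sigma^{-N}$ and $\sigma^N$ respectively, then $(x|g)_o$ and $(y|g^{-1})_o$ are at most $c_0+\delta$. It follows that $d_S(x,gy)\ge|x|+|g|+|y|-c_1$, and so
\begin{equation}\label{Eq:lower}
\Delta(x,gy)\ge\Delta(g)-mc_1.
\end{equation}
Start from $(x,y)=(\sigma^{-N},\sigma^N)$, where $\Delta(x,gy)\le\Delta(g)$. As long as it is possible, move each of $x$ and $y$ by at most $R$ so as to decrease $\Delta(x,gy)$. By \eqref{Eq:lower} this stops after at most $mc_1$ moves, and then $x^{-1}gy\in\Sigma$. Since $x,y\in B(2N)$, the set $\Sigma$ has growth rate $\la$.
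\end{proof}

\subsection{Proof of Theorem \ref{Thm:growth}(1)}

We use the weighted automaton of Section \ref{Sec:auto}. The paths which avoid all maximal components have total weight growing at a rate less than $\la$. So we can fix $u\in\Sigma$ and a geodesic word for $u$ whose path visits a maximal component $\Cc$. Let $q$ be the state at the end of this path.

\emph{Step 1: stabilizing a cross-section.} For $g,h\in\Sigma$, let
\[
P(g,h):=\{z\in\G:\ |gz|=|g|,\ |z^{-1}h|=|h|\}.
\]
Thus $gP(g,h)$ is the set of vertices of length $|g|$ on geodesics from $o$ to $gh$. Its cardinality is bounded, because geodesic bigons are thin. Fix $g,h\in\Sigma$ for which $P:=P(g,h)$ has the largest cardinality, and put $y_j:=u\sigma^jg$ for $j=0,1$.

Let $w=hv$ with $v\in\Sigma$. For $z\in P$ we have $|y_jz|\le|y_j|$ and $|z^{-1}w|\le|w|$. Both are equalities, since $|y_jw|=|y_j|+|w|$. Hence $P\subset P(y_j,w)$, and by maximality
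\[
P(y_0,w)=P(y_1,w)=P.
\]

\emph{Step 2: common continuations.} Let $J$ be the union of the geodesics from points of $P$ to $w$. By Step 1, $y_jJ$ is the set of vertices of length at least $|y_j|$ on geodesics from $o$ to $y_jw$. For $x\in J\setminus P$, the predecessors of $y_jx$ are therefore the points $y_jx'$ such that $x'\in J$ is adjacent to $x$ and $d_S(x',w)=d_S(x,w)+1$. In particular $\omega(y_0x)=\omega(y_1x)$. So a geodesic word leading from $z\in P$ to $w$ can be read after $y_0z$ and after $y_1z$, with the same sequence of weights. These words have total weight $1$ when we sum over $z\in P$.

The set of all $w=hv$ has growth rate $\la$. Hence there is one $z\in P$ for which the total weight of these words, for all $w$, grows at rate $\la$. Fix a geodesic word for $gz$. Let $q_j$ be the state reached from $q$ by reading $\sigma^j$ followed by this word. This is possible because $|y_jz|=|u|+j+|gz|$.

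\emph{Step 3: an aperiodic quotient.} Form the graph on pairs of states whose edges are pairs of edges having the same letter and the same weight; such a pair is given the common weight. By Step 2, some component $\Dc$ accessible from $(q_0,q_1)$ has spectral radius at least $\la$. Since the automaton is deterministic, each of the two projections of $\Dc$ lies in a maximal component. This component is accessible from $\Cc$, so it is $\Cc$. Thus there are $(p_0,p_1)\in\Dc$ and paths in $\Cc$ from $q$ to $p_0$ and from $q$ to $p_1$ whose lengths differ by $1$.

Let $r$ be a positive right eigenvector of $\Cc$, and pull it back to $\Dc$ by either projection. The matrix of $\Dc$ satisfies $M_\Dc r\le\la r$. As its spectral radius is at least $\la$, the Perron--Frobenius theorem gives equality. This means that, for every pair in $\Dc$, each edge of $\Cc$ leaving either coordinate lifts to an edge of $\Dc$ leaving that pair.

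Call two states of $\Cc$ equivalent if the same sequences of letters and weights can be read from them inside $\Cc$. We have just shown that $p_0$ and $p_1$ are equivalent. The quotient of $\Cc$ by this relation is a strongly connected deterministic weighted graph. It has the same readable sequences as $\Cc$, and hence has spectral radius $\la$. It contains two paths with the same endpoints whose lengths differ by $1$, so its matrix is primitive. This matrix has rational entries, so every conjugate of $\la$ is an eigenvalue, and all conjugates other than $\la$ have modulus less than $\la$. Finally, $\la$ is an algebraic integer by Cannon's theorem. \qed

\section{A family of hyperbolic groups}\label{Sec:groups}

Every group in this section comes with two generating sets, with lengths $|\cdot|$ and $|\cdot|_*$. When only one is specified, the two are equal. We write $u:=ts$.

\subsection{Graph products of pairs}

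\begin{definition}
A \emph{pair} $(A,C)$ consists of a group $A$ and a proper subgroup $C$ admitting a set $T\ni o$ of left coset representatives such that
\[
|ac|=|a|+|c|\quad\text{and}\quad|ac|_*=|a|_*+|c|_*\qquad(a\in T,\ c\in C),
\]
all lengths being taken in $A$. We require that $A$ is finite, or that $(A,C)=(\Z,0)$ with generators $\pm1$. The \emph{series} of the pair is $\varphi:=\sum_{a\in T}t^{|a|}s^{|a|_*}$.
\end{definition}

For one generating set, this is the admissibility condition used to compute growth series of amalgams \cite{Al}. The series of $(\Z,0)$ is $(1+u)/(1-u)$. A finite Coxeter group and a proper standard parabolic subgroup form a pair, whose series is the quotient of the two Poincar\'e polynomials \cite[Sections 1.10 and 3.15]{Hu}. For the Coxeter groups of types $D_{n+1}$ and $D_n$, $n\ge4$, this quotient is
\begin{equation}\label{Eq:Dn}
[n+1]_u(1+u^n)=2-[n]_u(1-2u-u^{n+1}).
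\end{equation}

Let $\Xi$ be a finite simple graph with a pair $(A_i,C_i)$ at each vertex $i$. Let $\G$ be the quotient of the free product of the $A_i$ by the relations
\[
[A_i,A_j]=1\quad\text{for adjacent }i,j,\qquad[C_i,A_j]=1\quad\text{for all }i\ne j.
\]
Such groups appear in the work of Davis \cite{Da2}. Let $S$ (resp.\ $S_*$) be the union of the first (resp.\ second) generating sets of the $A_i$.

\begin{proposition}\label{Prop:graph}
Put $x_i:=1-1/\varphi_i$. Then
\[
f(t,s)=\Big(\prod_i\sum_{c\in C_i}t^{|c|}s^{|c|_*}\Big)\Big/\sum_{J}\prod_{i\in J}(-x_i),
\]
where $J$ runs over the cliques of $\Xi$, including the empty one. If $\Xi$ has no induced $4$-cycle, and there is a unique vertex with infinite group and its link is a clique, then $\G$ is hyperbolic.
\end{proposition}

\begin{proof}
Let $Q_i$ be a cyclic group of the same cardinality as $T_i$. Fix a bijection $q\mapsto\bar q$ from $Q_i$ to $T_i$ preserving the identity; for $\Z$ we take the identity map. Let $Q$ be the ordinary graph product of the $Q_i$, and $C:=\prod_iC_i$. We use Green's normal form theorem \cite{Gr}. Any two reduced expressions of $w\in Q$ differ by interchanging neighboring syllables from adjacent vertices. Moreover, for each clique $J$ we can write uniquely $w=w'\prod_{i\in J}q_i$, where $q_i\in Q_i$ and no reduced expression of $w'$ ends with a syllable from $J$. Replacing each syllable $q$ of a reduced expression by $\bar q$ thus defines an element $\bar w\in\G$. Put $\pi(w,c):=\bar wc$ for $(w,c)\in Q\times C$.

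We let $a\in A_i$ act on the right of $Q\times C$ as follows. Write $w=w'q$ as above for $J=\{i\}$, and write $\bar qc_ia=\bar q'c_i'$ with $q'\in Q_i$ and $c_i'\in C_i$. Then replace $q$ by $q'$ and $c_i$ by $c_i'$. Each orbit of $A_i$ is a copy of its right regular action. The subgroup $C_i$ changes only $c_i$, so it commutes with $A_j$ for $j\ne i$. For adjacent $i,j$, the decomposition for $J=\{i,j\}$ shows that $A_i$ and $A_j$ commute. So $\G$ acts on $Q\times C$. The map $\pi$ is equivariant, and $\pi(w,c)$ sends $(o,o)$ to $(w,c)$. Hence $\pi$ is a bijection.

Let $\ell(w,c)$ be the sum of $|\bar q|$ over the syllables of $w$, plus $\sum_i|c_i|$. On an orbit of $A_i$, this function equals $|\bar qc_i|$ plus a constant. So a generator changes $\ell$ by at most $1$, and $|\bar wc|\ge\ell(w,c)$. The opposite inequality is clear, and the same holds for $|\cdot|_*$. Thus $f$ is the stated numerator times a sum over $Q$. If we group the elements of $Q$ according to the vertices of their syllables, this sum becomes the multivariable growth series of the right-angled Coxeter group on $\Xi$, evaluated at the variables $\varphi_i-1$. It equals $1/\sum_J\prod_{i\in J}(-x_i)$ by \cite[Chapter 17]{Da}; see also \cite{Ch}.

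Generate $Q$ by the finite $Q_i$ and by $\pm1\in\Z$. The surjection $\bar wc\mapsto w$ does not increase distances, and points with equal or adjacent images are at bounded distance. So it is a quasi-isometry from $\G$ to $Q$. Under the stated conditions, $Q$ is hyperbolic by Meier's criterion \cite{Me}.
\end{proof}

\subsection{Wreath products}

Let $K$ be a finite group and $n\ge2$. View an element of $A=K^n\rtimes\mathrm{Sym}(n)$ as an arrangement of tokens $1,\dots,n$ on positions $1,\dots,n$, each token carrying an element of $K$. A generator, acting on the right, either swaps the tokens at two adjacent positions, or multiplies the element carried at position $1$ by a generator of $K$. Let $C=K^{n-1}\rtimes\mathrm{Sym}(n-1)$ be the subgroup acting on the first $n-1$ positions. We write $W_n(K):=(A,C)$ and
\[
\psi_K(t,s):=\sum_{x\in K\setminus\{o\}}t^{|x|}s^{|x|_*}.
\]

\begin{lemma}\label{Lem:wreath}
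$W_n(K)$ is a pair, with series $[n]_u\big(1+u^{n-1}\psi_K(t,s)\big)$.
\end{lemma}

\begin{proof}
A left coset of $C$ is determined by the token $j$ at position $n$ and the element $x$ which it carries. Represent it by the element $a$ in which the other tokens are in increasing order and carry $o$. Put $L:=n-j$ if $x=o$, and $L:=(j-1)+|x|+(n-1)$ otherwise. Moving the token $j$ to position $n$, by way of position $1$ if $x\ne o$, shows that $|a|\le L$.

Take any word for $ac$, where $c\in C$. At least $L$ of its letters involve the token $j$. Delete these letters and this token. Two other tokens which were adjacent remain adjacent, and a token at position $1$ remains first. So the remaining letters give a word for $c$, and $|ac|\ge L+|c|$. Hence $|a|=L$ and $|ac|=|a|+|c|$. The same argument applies to $|\cdot|_*$, with the same $a$. Summing over $j$ and $x$ gives the series.
\end{proof}

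In particular, if $K$ is cyclic of order $N+1$ and all its elements are generators, then $W_k(K)$ has series
\[
g_{k,N}(u):=[k]_u(1+Nu^k).
\]

\subsection{Finite groups with prescribed balls}

\begin{lemma}\label{Lem:balls}
For every $d\ge1$ there are an integer $M\ge1$, vectors $z,z_*\in[0,\infty)^d$ and $\eta_0>0$ with the following property. Let $b$ be a large even integer, and let $\beta,\beta_*\in\Z^d$ satisfy
\[
\|\beta-bz\|_\infty\le\eta_0b,\qquad\|\beta_*-b^2z_*\|_\infty\le\eta_0b^2.
\]
Then there is a group $K$ of order $2Mb$ with two generating sets such that the balls $B_j$ for the first one satisfy $B_{d+1}=K$,
\[
\#B_j=\beta_j\quad\text{and}\quad\sum_{x\in B_j}|x|_*=\beta_{*j}\qquad(1\le j\le d),
\]
and such that $\sum_{x\in K}|x|_*=b(Mb/2+3M-2)$.
\end{lemma}

\begin{proof}
Let $M:=4d^2+1$ and $K:=(\Z/M\times\Z/b)\rtimes\langle\rho\rangle$, where $\rho$ is an involution acting by $-1$. The second generating set consists of $\Z/M\times\{0\}$, $(0,\pm1)$ and $\rho$. Writing $|r|$ for the distance from $r$ to $0$ in the cycle $\Z/b$, we have
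\[
|(v,r)\rho^e|_*=\mathbf 1_{v\ne0}+|r|+e\qquad(e=0,1).
\]
This gives the last formula of the lemma.

The first generating set depends on a function $\iota:\Z/b\to\{0,\dots,d\}$. In $\Z\times\Z/b$, put $I_j:=[-(2j-1)d,(2j-1)d]\times\Z/b$ and
\[
U:=I_1\cup\{\pm(2d,0),\pm(2d-1,0)\},\qquad U':=I_1\cup\{(d+\iota(r),r):r\in\Z/b\}.
\]
We generate $K$ by the image of $U\cup U'\rho$. Write $jU$ for the $j$-fold sumset. Since $U=-U\ni0$ and $U'-U'\subset I_2\subset2U$, the ball $B_j$ is the image of
\[
jU\ \cup\ \big(U'+(j-1)U\big)\rho.
\]
We have $I_1+(j-1)U=I_j$. So $jU$ is the union of $I_j$ and a subset of $\Z\times\{0\}$ which does not depend on $b$ or $\iota$. A sum in $U'+(j-1)U$ can lie outside $I_j$ only if its first term is $(d+\iota(r),r)$ and all other terms are $(2d,0)$ or $(2d-1,0)$. Thus
\[
U'+(j-1)U=I_j\sqcup\big\{\big((2j-1)d+\iota(r)-h,\,r\big):r\in\Z/b,\ 0\le h<\min\{j,\iota(r)\}\big\}.
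\]
For $j\le d$ these sets inject modulo $M$, while $I_{d+1}$ maps onto $\Z/M\times\Z/b$. Hence $B_{d+1}=K$. Put $N_i:=\#\iota^{-1}(i)$ and $N_{*i}:=\sum_{\iota(r)=i}(|r|+2)$. For $j\le d$ we obtain
\[
\#B_j=\gamma_j(b)+\sum_{i=1}^d\min\{i,j\}N_i,\qquad
\sum_{x\in B_j}|x|_*=\gamma_{*j}(b)+\sum_{i=1}^d\min\{i,j\}N_{*i}.
\]
Here $\gamma_j(b)=\kappa_jb+O(1)$ and $\gamma_{*j}(b)=\kappa_jb^2/4+O(b)$ do not depend on $\iota$, and $\kappa_j=4(2j-1)d+2$.

The matrix $(\min\{i,j\})$ has determinant $1$. It therefore suffices to find $\eta_1>0$ such that all integers $N_i,N_{*i}$ with
\[
\Big|N_i-\frac b{4d}\Big|\le\eta_1b,\qquad\Big|N_{*i}-\frac{(2i-1)b^2}{16d^2}\Big|\le\eta_1b^2\qquad(1\le i\le d)
\]
are attained by some $\iota$. Let $w:=\lfloor b/2d\rfloor$. We choose $\iota^{-1}(i)$ inside the interval $((i-1)w,iw]$, where $|r|=r$, and set $\iota=0$ elsewhere. The sums of the $N_i$-element subsets of this interval take all integer values within $N_i(w-N_i)/2$ of $N_i((2i-1)w+1)/2$. Up to errors $O(\eta_1b^2+b)$, these two numbers are $b^2/32d^2$ and $(2i-1)b^2/16d^2$. So the sum $N_{*i}-2N_i$ is attained when $\eta_1$ is small and $b$ is large.
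\end{proof}

\subsection{The groups and their Manhattan curves}\label{Sec:family}

Let $\Theta$ be the graph formed by two vertices joined by three paths of lengths $2$, $3$ and $3$. It has $7$ vertices, $8$ edges and girth $5$. Let $\Xi_1$ be $\Theta$ with a pendant vertex attached, and let $\Xi_2$ and $\Xi_3$ be single vertices. The graph $\Xi$ is obtained from the disjoint union of $\Xi_1,\Xi_2,\Xi_3$ and a triangle $h_1h_2h_3$ by joining every vertex of $\Xi_j$ to the two vertices $h_i$ with $i\ne j$.

Our parameters are an integer $n\ge4$, two finite groups $K_1,K_2$, and two polynomials $g_1,g_2$ of the form $g_{k,N}$. We place
\begin{itemize}
\item the pair $W_n(K_j)$ at $h_j$, for $j=1,2$;
\item the Coxeter pair of type $(D_{n+1},D_n)$ at $h_3$ and at $\Xi_3$;
\item the pair with series $g_1$ at each vertex of $\Theta$, and $(\Z,0)$ at the pendant vertex;
\item the pair with series $g_2$ at $\Xi_2$.
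\end{itemize}
Let $(\G,S,S_*)$ be the resulting group. With $x:=1-1/g_1(u)$, define
\begin{equation}\label{Eq:X}
X_1(u):=7x-8x^2+\frac{2u}{1+u}(1-x),\qquad X_2(u):=1-\frac1{g_2(u)},
\end{equation}
and
\begin{equation}\label{Eq:G}
G(t,s):=\sum_{j=1}^2\big(u^{1-n}+\psi_{K_j}(t,s)\big)X_j(u)-u^{1-n}(1-2u)+u^2.
\end{equation}

\begin{proposition}\label{Prop:family}
The group $\G$ is hyperbolic and has infinite abelianization. If $\la>1$ satisfies $g_1(1/\la)<4/3$ and $G(1/\la,1)=0$, then
\[
\la(S)=\la\quad\text{and}\quad\tau(S_*/S)=\frac{s\,\partial_sG}{t\,\partial_tG}\,(1/\la,1).
\]
\end{proposition}

\begin{proof}
Each $\Xi_j$ is separated from the rest of $\Xi$ by an edge whose endpoints are adjacent to all of $\Xi_j$. An induced cycle cannot meet both sides of a separating edge, and no vertex of an induced $4$-cycle is adjacent to the other three. So an induced $4$-cycle would lie in some $\Xi_j$, which is impossible. The link of the pendant vertex is a triangle. Hence $\G$ is hyperbolic by Proposition \ref{Prop:graph}. Killing the finite groups $A_i$ maps $\G$ onto $\Z$.

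Let $\varphi_j$ be the series at $h_j$, and $X_3:=1-1/\varphi_3$. The sum of $\prod_{i\in J}(-x_i)$ over the non-empty cliques $J$ of $\Xi_j$ is $-X_j$. Therefore the denominator in Proposition \ref{Prop:graph} is
\[
\frac{1-F}{\varphi_1\varphi_2\varphi_3},\qquad\text{where}\quad F:=\varphi_1X_1+\varphi_2X_2+\varphi_3X_3.
\]
Since $\varphi_3X_3=\varphi_3-1$, Lemma \ref{Lem:wreath} and \eqref{Eq:Dn} give
\begin{equation}\label{Eq:FG}
F-1=[n]_u\,u^{n-1}G.
\end{equation}
For fixed $s>0$, the series $f(\cdot,s)$ is rational with non-negative coefficients. By Pringsheim's theorem, its radius of convergence is the smallest positive solution $t(s)$ of $F(t,s)=1$.

Let $s=1$ and $0\le t\le1/\la$. Then $0\le x<1/4$, so $X_1$ is strictly increasing in both $x$ and $2u/(1+u)$. Hence all $X_j$ are non-negative with positive derivative, and $\partial_tF>0$. By \eqref{Eq:FG} we get $t(1)=1/\la$. For $s$ near $1$, the root $t(s)$ is the one given by the implicit function theorem. As $\theta(a)=-\log t(e^{-a})$, we obtain $\tau(S_*/S)=s\partial_sF/t\partial_tF$ from \eqref{Eq:slope}. By \eqref{Eq:FG}, we may replace $F$ by $G$ in this quotient.
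\end{proof}

\section{Realization of growth rates and mean distortions}\label{Sec:real}

Fix a Perron number $\la\ge11$ of degree $d$, and put
\[
\Oc:=\Z[\la],\qquad\Lambda:=(\la-1)\la^{-d-1}\Oc,\qquad V:=\Q(\la)\otimes_\Q\R.
\]
Both $\Oc$ and $\Lambda$ are lattices in $V$. For $v\in V$, let $v^{(1)},\dots,v^{(d)}$ be its images under the embeddings of $\Q(\la)$ in $\mathbb C$, the first being the inclusion, and let $\|v\|:=\max_i|v^{(i)}|$. From now on $t=1/\la$, and rational functions such as $g_j$ and $X_j$ are evaluated at $t$ and regarded as elements of $\Q(\la)$. We write $\dot X:=tX'(t)$. For a finite group $K$ with two generating sets, put
\[
\psi(K):=\sum_{x\ne o}t^{|x|},\qquad\dot\psi(K):=\sum_x|x|\,t^{|x|},\qquad\psi_*(K):=\sum_x|x|_*\,t^{|x|}.
\]

\subsection{The values available from finite groups}

\begin{lemma}\label{Lem:values}
There are $Z,Z_*\in V$ with $Z^{(1)},Z_*^{(1)}>0$, a number $\eta>0$ and a positive integer $b_0$ such that the following holds for all large multiples $b$ of $b_0$. If
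\[
\psi\in\Lambda-1,\quad\psi_*\in\Lambda,\quad\|\psi-bZ\|\le\eta b,\quad\|\psi_*-b^2Z_*\|\le\eta b^2,
\]
then some finite group $K$ has $\psi(K)=\psi$ and $\psi_*(K)=\psi_*$. Moreover, $\dot\psi(K)$ depends only on $b$ and $\psi$, lies in $\la^{-d-1}\Oc$, and has norm $O(b)$.
\end{lemma}

\begin{proof}
The map $\mathcal B(\beta):=(1-t)\sum_{j=1}^d\beta_jt^j$ is a linear isomorphism $\R^d\to V$ with $\mathcal B(\Z^d)=\Lambda$. For the groups of Lemma \ref{Lem:balls}, summation by parts gives
\[
\psi(K)=-t+\mathcal B(\beta)+2Mb\,t^{d+1},\qquad\psi_*(K)=\mathcal B(\beta_*)+b(Mb/2+3M-2)\,t^{d+1}.
\]
Let $b_0$ be a positive even integer in $(\la-1)\Oc$, so that $bt^{d+1}\in\Lambda$. Note also that $1-t\in\Lambda$. Then $\psi$ and $\psi_*$ determine integer vectors $\beta$ and $\beta_*$ through these formulas. Put $Z:=\mathcal B(z)+2Mt^{d+1}$ and $Z_*:=\mathcal B(z_*)+Mt^{d+1}/2$. If $\eta$ is small and $b$ is large, then $\beta$ and $\beta_*$ satisfy the hypotheses of Lemma \ref{Lem:balls}. The last assertion holds because $K$ has order $2Mb$ and diameter at most $d+1$, and the sizes of its spheres are determined by $b$ and $\beta$.
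\end{proof}

\subsection{Choice of the coefficients}

\begin{lemma}\label{Lem:saturate}
Given positive integers $k_0$ and $a$, there is a sequence of polynomials $g=g_{k,N}$ with $k_0\mid k$ and $N\equiv1\pmod a$ along which
\[
(1/g)^{(1)}\to1-t\quad\text{and}\quad(1/g)^{(i)}\to0\quad(i\ge2).
\]
\end{lemma}

\begin{proof}
Choose $\mu\in(1,\la)$ larger than the moduli of the other conjugates of $\la$, and take $N=\mu^k+O(1)$ with $N\equiv1\pmod a$. As $k\to\infty$, we have $Nt^k\to0$ and $|N(t^{(i)})^k|\to\infty$ for $i\ge2$. It remains to keep all $|1-(t^{(i)})^k|$ bounded away from $0$. This is automatic if $|t^{(i)}|\ne1$. If $|t^{(i)}|=1$, then $t^{(i)}$ is not a root of unity. By equidistribution, the multiples $k$ of $k_0$ with $|\arg(t^{(i)})^k|<\pi/d$ have relative density $1/d$. There are at most $d-1$ such indices $i$, so infinitely many multiples of $k_0$ avoid all these sets.
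\end{proof}

Put $\varepsilon:=\eta/(8\la\max\{\|Z\|,\|Z_*\|\})$.

\begin{lemma}\label{Lem:coeff}
We can choose $g_1$ and $g_2$ so that the elements $X_1,X_2$ of \eqref{Eq:X} and $c:=1-2t-X_1-X_2$ have the following properties.
\begin{enumerate}
\item[\upshape(1)] $g_1^{(1)}<4/3$, and $X_1^{(1)},X_2^{(1)},c^{(1)}>0$.
\item[\upshape(2)] $\|1/X_2\|\le2\la$, and $|(X_1+X_2)^{(i)}|\le\varepsilon$ for $i\ge2$.
\item[\upshape(3)] There are $e_1,e_2\in(\la-1)\Oc$ such that $e_1X_1+e_2X_2=1$ and
\[
e_1\dot X_1+e_2\dot X_2\in(\la-1)(X_1\Oc+X_2\Oc).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
When $g_1$ and $g_2$ run through sequences as in Lemma \ref{Lem:saturate}, we have
\[
X_1^{(1)}\to7t-8t^2+\frac{2t(1-t)}{1+t},\quad X_2^{(1)}\to t,\quad X_1^{(i)}\to-1,\quad X_2^{(i)}\to1\quad(i\ge2).
\]
The limit of $c^{(1)}$ is $1-10t+8t^2-2t(1-t)/(1+t)$. This function decreases on $[0,1/11]$ and equals $2/363$ at $1/11$, so it is positive. Hence (1) and (2) hold whenever $1/g_1$ and $1/g_2$ lie in a fixed small neighborhood of the limit in Lemma \ref{Lem:saturate}.

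Fix such a $g_1$. Choose a positive integer $a$ with
\[
a\in(\la-1)\Oc,\qquad a/X_1\in(\la-1)\Oc,\qquad a\dot X_1/X_1\in\Oc.
\]
Let $k_0:=2a\prod_{\mathfrak p}(\#(\Oc/\mathfrak p)-1)$, where $\mathfrak p$ runs over the maximal ideals of $\Oc$ containing $a$. Now choose $g_2=g_{k,N}$ with $1/g_2$ in the above neighborhood, $k_0\mid k$ and $N\equiv1\pmod a$. Consider the following elements of $\Oc$:
\[
\Phi:=\la^{2k-1}g_2=[k]_\la(\la^k+N),\qquad\Phi_1:=\la^{2k-1}\dot g_2,\qquad\Psi:=\Phi-\la^{2k-1}.
\]
Then $X_2=\Psi/\Phi$ and $\Phi\dot X_2=\Phi_1(1-X_2)$. Modulo $\la-1$ we have
\[
\Phi\equiv k(1+N),\qquad\Phi_1\equiv(1+N)k(k-1)/2+Nk^2.
\]
Both integers are multiples of $a$, so $\Phi,\Phi_1\in(\la-1)\Oc$.

Let $\mathfrak p$ be a maximal ideal containing $a$. If $\la\in\mathfrak p$, then $\Psi\equiv N\equiv1\pmod{\mathfrak p}$. If $\la\notin\mathfrak p$, then $\la^k\equiv1$ and $k\equiv0$ modulo $\mathfrak p$. Thus $[k]_\la\in\mathfrak p$, whether or not $\la\equiv1$, and $\Psi\equiv-\la^{2k-1}$. In both cases $\Psi\notin\mathfrak p$. Hence $a\xi_1+\Psi\xi_2=1$ for some $\xi_1,\xi_2\in\Oc$.

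Put $e_1:=a\xi_1/X_1$ and $e_2:=\Phi\xi_2$. These lie in $(\la-1)\Oc$ and satisfy $e_1X_1+e_2X_2=1$. In particular $\Oc\subset(\la-1)(X_1\Oc+X_2\Oc)$. Since $e_1\dot X_1\in\Oc$ and $e_2\dot X_2=\xi_2\Phi_1(1-X_2)\in\Oc+(\la-1)X_2\Oc$, we obtain (3).
\end{proof}

We now fix $g_1$ and $g_2$. Put $\Mc:=X_1\Lambda+X_2\Lambda$. By (3), and since $d\ge1$,
\begin{equation}\label{Eq:M}
\la^{-2}\Oc\subset\Mc\quad\text{and}\quad\la^{-2}(e_1\dot X_1+e_2\dot X_2)\Oc\subset\Mc.
\end{equation}
Choose a positive integer $a'$ such that $a'X_1,a'X_2\in\Lambda$ and $a'(X_2\dot X_1-X_1\dot X_2)\in\Oc$. Then
\[
L:=\{(a'\xi X_2,-a'\xi X_1):\xi\in\Oc\}\subset\Lambda^2
\]
is a lattice in the subspace $\{X_1v_1+X_2v_2=0\}$ of $V^2$.

\begin{lemma}\label{Lem:solve}
Let $W\in\{Z,Z_*\}$, let $r_n\to\infty$, and let $Y_n\in V$ satisfy
\[
Y_n^{(1)}=r_nW^{(1)}(X_1+X_2)^{(1)}+o(r_n),\qquad Y_n^{(i)}=o(r_n)\quad(i\ge2).
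\]
For large $n$, every coset of $L$ consisting of solutions of $X_1v_1+X_2v_2=Y_n$ contains a point with $\|v_j-r_nW\|\le\eta r_n$ for $j=1,2$.
\end{lemma}

\begin{proof}
One solution in $V^2$ is
\[
v_1=r_nW,\qquad v_2=r_nW+\frac{Y_n-r_nW(X_1+X_2)}{X_2}.
\]
By Lemma \ref{Lem:coeff}(2), $\|v_2-r_nW\|\le2\la\varepsilon\|W\|r_n+o(r_n)\le\eta r_n/4+o(r_n)$. Each coset in question meets a ball about $(v_1,v_2)$ whose radius depends only on $L$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:pair}}

The implication (1)$\Rightarrow$(2) follows from Theorem \ref{Thm:growth}(1) and Proposition \ref{Prop:field}. For the converse, let $\tau\in\Q(\la)$ be positive. We choose the remaining parameters $n,K_1,K_2$ of Section \ref{Sec:family}. Let $n\to\infty$ through the integers with $b_0\mid n-1$. Implied constants do not depend on $n$.

\emph{Step 1: the growth rate.} Write $\psi_j$ for the desired value of $\psi(K_j)$, and put
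\[
p_j:=\la^{n-1}+\psi_j,\qquad E:=\la^{n-1}-2\la^{n-2}-\la^{-2}\in\la^{-2}\Oc.
\]
By \eqref{Eq:G}, the condition $G(1/\la,1)=0$ reads $p_1X_1+p_2X_2=E$, that is,
\begin{equation}\label{Eq:first}
X_1\psi_1+X_2\psi_2=\la^{n-1}c-\la^{-2}.
\end{equation}
It holds whenever
\begin{equation}\label{Eq:coset}
(p_1,p_2)\in(Ee_1,Ee_2)+L.
\end{equation}
In that case $p_j\in\Lambda$, and so $\psi_j\in\Lambda-1$, because $\la^{n-1}-1\in\Lambda$.

Let $b$ be the largest multiple of $b_0$ such that $bZ^{(1)}(X_1+X_2)^{(1)}\le\la^{n-1}c^{(1)}$. Then $b\asymp\la^n$. Since $\la$ is a Perron number, the other conjugates of the right side of \eqref{Eq:first} are $o(b)$. Lemma \ref{Lem:solve}, with $W=Z$ and $r_n=b$, gives $\psi_1,\psi_2$ satisfying \eqref{Eq:coset} and $\|\psi_j-bZ\|\le\eta b$. We fix them. By Lemma \ref{Lem:values}, this also fixes the values $\dot\psi_j$ of $\dot\psi(K_j)$, while the values $\psi_{*j}$ of $\psi_*(K_j)$ are still free.

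\emph{Step 2: the derivatives.} Differentiating \eqref{Eq:G} at $(1/\la,1)$ gives
\[
H:=t\,\partial_tG=D+X_1\dot\psi_1+X_2\dot\psi_2,\qquad s\,\partial_sG=D+X_1\psi_{*1}+X_2\psi_{*2},
\]
where
\[
D:=(n-1)\la^{n-1}c+2\la^{n-2}+2\la^{-2}+p_1\dot X_1+p_2\dot X_2.
\]
We claim that $D\in\Mc$. Indeed, $(n-1)\la^{n-1}X_j\in\Mc$ because $n-1\in(\la-1)\Oc$. By \eqref{Eq:coset} and the choice of $a'$, the sum $p_1\dot X_1+p_2\dot X_2$ lies in $E(e_1\dot X_1+e_2\dot X_2)+\Oc$. The remaining terms lie in $\la^{-2}\Oc$. So the claim follows from \eqref{Eq:M}.

Consequently $H$ lies in $\la^{-d-1}(X_1\Oc+X_2\Oc)$, a finitely generated subgroup of $\Q(\la)$ which does not depend on $n$. Since $\Mc$ is a lattice, there is a positive integer $q_0$, independent of $n$, with $q_0\tau H\in\Mc$.

We have $\|p_j\|,\|\dot\psi_j\|=O(b)$, and $n|\la^{(i)}|^n=O(b)$ for $i\ge2$. Hence
\begin{equation}\label{Eq:sizes}
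D^{(1)}\asymp H^{(1)}\asymp nb,\qquad D^{(i)},H^{(i)}=O(b)\quad(i\ge2).
\end{equation}

\emph{Step 3: the mean distortion.} Let $q$ be the largest multiple of $q_0$ such that
\[
q\tau H^{(1)}\le b^2Z_*^{(1)}(X_1+X_2)^{(1)}.
\]
Then $q\asymp b/n$; in particular $q>0$. The element $Y:=q\tau H-D$ lies in $\Mc$, and by \eqref{Eq:sizes}
\[
Y^{(1)}=b^2Z_*^{(1)}(X_1+X_2)^{(1)}+O(nb),\qquad Y^{(i)}=O(b^2/n)\quad(i\ge2).
\]
Since $Y\in\Mc$, the equation $X_1\psi_{*1}+X_2\psi_{*2}=Y$ has a solution in $\Lambda^2$, and the $L$-coset of that solution lies in $\Lambda^2$. Lemma \ref{Lem:solve}, with $W=Z_*$ and $r_n=b^2$, gives a solution in $\Lambda^2$ with $\|\psi_{*j}-b^2Z_*\|\le\eta b^2$.

Now fix a large $n$. Lemma \ref{Lem:values} provides groups $K_j$ with $\psi(K_j)=\psi_j$ and $\psi_*(K_j)=\psi_{*j}$. By Proposition \ref{Prop:family}, the resulting group is hyperbolic, has infinite abelianization, and satisfies
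\[
\la(S)=\la,\qquad\tau(S_*/S)=\frac{D+Y}{H}=q\tau.
\]
Finally, replace $S_*$ by its ball of radius $q$. This replaces $|x|_*$ by $\lceil|x|_*/q\rceil$, so the mean distortion becomes $\tau$. \qed

\medskip
Theorem \ref{Thm:growth}(2) is a special case.

\begin{proof}[Proof of Corollary \ref{Cor:tau}]
Mean distortions are algebraic by Proposition \ref{Prop:field}. Conversely, let $\tau>0$ be algebraic. The real number field $\Q(\tau)$ is generated by a Pisot number \cite[Chapter I]{Sa}. Every positive power of this number is a Perron number generating the same field. Apply Theorem \ref{Thm:pair} to a power which is at least $11$.
\end{proof}

\section{Examples}\label{Sec:ex}

\begin{example}
The number $10+\sqrt[3]2$ is a Perron number. So some hyperbolic group has a word metric with this growth rate, and a second word metric whose mean distortion over it is $\sqrt[3]2$.
\end{example}

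\begin{example}
For every integer $N\ge10$, some hyperbolic group has growth rate $N+\sqrt2$. Its growth series is a rational function over $\Q$, so it has poles at both $1/(N+\sqrt2)$ and $1/(N-\sqrt2)$. More generally, the growth series of a hyperbolic group can have arbitrarily many positive poles, with ratios arbitrarily close to $1$. To see this, add a large integer to the largest conjugate of a totally real algebraic integer of large degree.
\end{example}

\begin{example}\label{Ex:weak}
The group $\Z/9*\Z/17$, generated by the non-trivial elements of its two factors, has growth rate $\sqrt{8\cdot16}=8\sqrt2>11$. This is not a Perron number. Thus the hypothesis on the abelianization cannot be dropped from Theorem \ref{Thm:growth}(1). By that theorem, $8\sqrt2$ is not the growth rate of a free group or a surface group for any generating set.
\end{example}

\end{document}
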